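\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The low Froude number limit on the torus]{A short proof of the low Froude number limit for the 3D periodic Boussinesq system.}
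\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scrobogna proved that a viscous, strongly stratified flow on a three-dimensional torus is globally regular for large $H^s$ data, $s>1/2$, and that, once the gravity waves are filtered out, it converges uniformly in time to the solution of a limit system. We give a short, self-contained proof. The limit system is handled as a whole by a single $H^1$ estimate, and the oscillating error is absorbed by a heat equation. The argument applies to every torus and to $s=1/2$. It needs neither a zero horizontal average nor anisotropic regularity of the data.
\end{abstract}

\maketitle

\section{Introduction.}

This note concerns the limit $\eps\to0$ in the Boussinesq system
\begin{equation}\label{PBS}\tag{PBS$_\eps$}
\left\lbrace
\begin{aligned}
&\partial_t v^\eps+v^\eps\cdot\nabla v^\eps-\nu\Delta v^\eps-\frac1\eps\theta^\eps e_3=-\frac1\eps\nabla\Phi^\eps,\\
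&\partial_t\theta^\eps+v^\eps\cdot\nabla\theta^\eps-\nu'\Delta\theta^\eps+\frac1\eps v^{3,\eps}=0,\\
&\dive v^\eps=0,\qquad (v^\eps,\theta^\eps)|_{t=0}=V_0,
\end{aligned}
\right.
\end{equation}
on the torus $\T^3=\prod_{j=1}^3\R/2\pi a_j\Z$. The numbers $a_1,a_2,a_3,\nu,\nu'>0$ are arbitrary and fixed.

The singular term is skew-symmetric and generates fast waves, which do not disperse on a torus. The usual strategy, developed by S.~Schochet \cite{Schochet}, by A.~Babin, A.~Mahalov and B.~Nicolaenko \cite{BMN} and by I.~Gallagher \cite{Gallagher}, has three stages. One filters out the waves, solves the resulting limit system globally, and transfers its regularity to small $\eps$. S.~Scrobogna \cite{Scrobogna} carried this out for \eqref{PBS}. We keep the strategy and reduce each stage to a few elementary estimates. The only outside tools are Sobolev embeddings, the contraction principle and Gronwall's lemma.

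\subsection{Notation.}

We write $x=(x_h,x_3)$, $v=(v^h,v^3)$ and $(w^1,w^2)^\perp=(-w^2,w^1)$. The operators $\nabla_h$ and $\dive_h$ act in $x_h$, and $\curl_h V=\partial_1V^2-\partial_2V^1$. The torus carries its normalized measure, and $(\cdot|\cdot)$ is the $L^2$ scalar product. Frequencies range over $\Lambda=\big(\prod_j a_j^{-1}\Z\big)\setminus\{0\}$, and we set
\[
\hat f_n=\int_{\T^3}f e^{-in\cdot x}\,\dd x,\qquad \|f\|_s^2=\sum_{n\in\Lambda}|n|^{2s}|\hat f_n|^2 .
\]
The space $H^s$ consists of the real fields $V=(v,\theta)$ with $\|V\|_s<\infty$, $\dive v=0$ and, as in \cite{Scrobogna}, $\int_{\T^3}V\,\dd x=0$. Solutions are measured in
\[
\cE^s_T=\mathcal C([0,T];H^s)\cap L^2(0,T;H^{s+1}),\qquad
\|V\|_{\cE^s_T}^2=\sup_{t\leqslant T}\|V(t)\|_s^2+\int_0^T\|V\|_{s+1}^2\,\dd t,
\]
and $\cE^s$ is the corresponding space on $\R_+$. We put $c=\min\{\nu,\nu'\}$. Constants $C$ depend only on $s$, $\nu$, $\nu'$ and the torus.

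Let $\PP$ act as the Leray projector on $v$ and as the identity on $\theta$, and let
\[
\cA V=(-\theta e_3,v^3),\qquad \DD V=(\nu\Delta v,\nu'\Delta\theta),\qquad \cL(\tau)=e^{\tau\PP\cA}.
\]
Eliminating the pressure turns \eqref{PBS} into
\begin{equation}\label{projected}
\partial_tV^\eps+\PP(v^\eps\cdot\nabla V^\eps)-\DD V^\eps+\frac1\eps\PP\cA V^\eps=0,\qquad V^\eps(0)=V_0 .
\end{equation}

\subsection{Results.}

Conjugating \eqref{projected} by $\cL(t/\eps)$ and discarding the terms that oscillate in $t/\eps$ gives the limit system
\begin{equation}\label{S0}\tag{$\mathcal S_0$}
\partial_tU+\cQ^0(U,U)-\DD^0U=0,\qquad U(0)=V_0 .
\end{equation}
The operators $\cQ^0$ and $\DD^0$ are defined in Section \ref{sec:filtered}.

\begin{theorem}\label{main}
Let $s\geqslant1/2$ and $V_0\in H^s$. Then \eqref{S0} has a unique solution $U\in\cE^s$. For all sufficiently small $\eps>0$ the system \eqref{PBS} has a unique global solution $V^\eps\in\cE^s$, and
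\[
V^\eps-\cL\Big(-\frac t\eps\Big)U\xrightarrow{\ \eps\to0\ }0
\quad\text{in}\quad L^\infty(\R_+;H^s)\cap L^2(\R_+;H^{s+1}).
\]
\end{theorem}

This contains the main result of \cite{Scrobogna}, Theorem 1.7 there. That theorem is stated for $s>1/2$ and data of zero horizontal average. Its proof also uses a non-resonant torus and anisotropic bounds on the data, and the convergence step is written for $\nu=\nu'$. None of these restrictions is needed here.

The proof is arranged as follows.
\begin{itemize}
\item Section \ref{sec:linear} diagonalizes $\cL$. It shows that the Fourier coefficients of the non-oscillating part of $U$ are summable, with sum at most $C(\|U\|_1+\|\zeta\|_1)$, where $\zeta=\curl_hU$.
\item Section \ref{sec:filtered} gives the local theory, for $\eps>0$ and $\eps=0$ at once.
\item Section \ref{sec:limit} shows, by one pointwise identity, that $\zeta$ solves a transport-diffusion equation. Hence $\|U\|_1+\|\zeta\|_1$ is square integrable in time, away from $t=0$.
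\item Section \ref{sec:global} closes the $H^1$ estimate for \eqref{S0} with this quantity as the Gronwall weight.
\item Section \ref{sec:convergence} proves the convergence.
\end{itemize}

\subsection{Physical background and earlier works.}

The parameter $\eps$ is the Froude number. When it is small, the flow consists of fast internal gravity waves and a slow motion in horizontal layers. That the waves do not drive the slow motion is classical; see M.-P.~Lelong and J.~Riley \cite{LR}, and P.~Embid and A.~Majda \cite{EM}. In the whole space the waves disperse, and the limit is studied by other means in \cite{Widmayer,Scrobogna2,Charve}.

Besides \cite{Scrobogna}, two works are close to ours. S.~Ibrahim and T.~Yoneda \cite{IY} obtain existence on any prescribed time interval for periodic or almost periodic data with summable Fourier coefficients. V.-S.~Ngo and Scrobogna \cite{NS} allow every torus and any horizontal average in the case $\nu'=0$, which we do not treat. They take $s>9/2$ and prove convergence in $H^{s-2}$, locally in time. For rotating fluids, the analogue of Theorem \ref{main} is found in \cite{BMN} and \cite[Chapter 6]{CDGG}.

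In \cite{Scrobogna,IY,NS} the limit system is first split into a layered two-dimensional Navier--Stokes system and a wave system, which are then solved in turn. In \cite{Scrobogna} the splitting comes from a case-by-case computation of interaction coefficients, and the layered system requires anisotropic $L^p$ estimates and paradifferential calculus. Our main simplification is that no subsystem has to be solved. Lemma \ref{lem:wiener} lets the dissipation of $U$ and $\zeta$ control every interaction containing a non-oscillating mode, including the whole layered nonlinearity. To our knowledge this observation has not been used for this problem.

Several ingredients are borrowed, although we prove them all.
\begin{itemize}
\item The count of three-wave resonances in Section \ref{sec:global} is the restricted convolution argument of \cite{BMN}, in a form that needs no dyadic decomposition. It was applied to gravity waves in \cite{IY}. The $H^1$ estimate for the waves in \cite{IY} also bounds the mixed terms by weighted $\ell^1$ norms of the slow part, whose global existence is quoted from a separate result.
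\item The product of buoyancy and horizontal vorticity used in Section \ref{sec:limit} is a form of the pseudomomentum of wave--mean flow theory \cite{Buhler}, and is closely related to Ertel's potential vorticity.
\item The corrector of Section \ref{sec:convergence} is a parabolic form of Bogolyubov's change of variables in averaging theory; compare \cite{Henry}. It replaces the frequency-truncated corrector of \cite{Schochet,Gallagher,Scrobogna}.
\item The local theory is that of H.~Fujita and T.~Kato \cite{FK}, in the $L^4$-in-time form of \cite{CDGG}.
\end{itemize}

\subsection{Some elementary estimates.}

Let $s\geqslant1/2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{interp}
\|V\|_{s+1/2}^2\leqslant\|V\|_s\|V\|_{s+1},\qquad\text{hence}\qquad
\|V\|_{L^4(0,T;H^{s+1/2})}\leqslant\|V\|_{\cE^s_T}.
\end{equation}
Functions $f,g$ of zero mean satisfy
\begin{equation}\label{product}
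\|fg\|_s\leqslant C\big(\|f\|_1\|g\|_{s+1/2}+\|f\|_{s+1/2}\|g\|_1\big).
\end{equation}
Indeed, we may assume that their Fourier coefficients are nonnegative. Then $|k+m|^s\leqslant C(|k|^s+|m|^s)$ gives $\|fg\|_s\leqslant C\|f(-\Delta)^{s/2}g\|_{L^2}+C\|g(-\Delta)^{s/2}f\|_{L^2}$. H\"older's inequality and the embeddings $H^1\subset L^6$, $H^{1/2}\subset L^3$ yield \eqref{product}.

\begin{lemma}\label{lem:gronwall}
Let $X\in\cE^s_T$, $g\in L^4(0,T)$ and $\delta\geqslant0$. If
\[
\|X\|_{\cE^s_t}^2\leqslant\delta^2+\int_0^tg^2\|X\|_{s+1/2}^2\,\dd t'\qquad\text{for all }t\leqslant T,
\]
then $\|X\|_{\cE^s_T}^2\leqslant2\delta^2\exp\int_0^Tg^4\,\dd t$.
\end{lemma}

\begin{proof}
By \eqref{interp} the integrand is at most $\frac12\|X\|_{s+1}^2+\frac12g^4\|X\|_s^2$. Absorbing the first term leaves $\|X\|_{\cE^s_t}^2\leqslant2\delta^2+\int_0^tg^4\|X\|_{\cE^s_{t'}}^2\dd t'$, and Gronwall's lemma applies.
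\end{proof}

\section{The linear problem.}\label{sec:linear}

For a fixed field $U$, the function $V=(v,\theta)=\cL(-\tau)U$ solves
\begin{equation}\label{waves}
\partial_\tau v=\theta e_3-\nabla p,\qquad\partial_\tau\theta=-v^3,\qquad\dive v=0 .
\end{equation}
Since $\partial_\tau v^h$ is a horizontal gradient,
\begin{equation}\label{curlL}
\curl_h\cL(\tau)U=\curl_hU=:\zeta\qquad\text{for all }\tau\in\R .
\end{equation}

Fix $n\in\Lambda$ and put $q_n=e_3-n_3n/|n|^2$, a vector of length
\[
\omega(n)=|n_h|/|n| .
\]
On the space $\{(\hat v,\hat\theta)\in\mathbb C^4:n\cdot\hat v=0\}$ the symbol of $\PP\cA$ is $(\hat v,\hat\theta)\mapsto(-\hat\theta q_n,\,q_n\cdot\hat v)$. If $n_h\neq0$, it has the orthonormal eigenbasis
\[
e^0(n)=\Big(\frac{n_h^\perp}{|n_h|},0,0\Big),\qquad
e^{\pm1}(n)=\frac1{\sqrt2}\Big(\pm\frac{iq_n}{\omega(n)},1\Big),
\]
with eigenvalues $i\alpha\omega(n)$, $\alpha\in\{0,\pm1\}$. We then let $U^\alpha_n$ be the orthogonal projection of $\hat U_n$ onto $e^\alpha(n)$. If $n_h=0$ the symbol vanishes, and we set $U^0_n=\hat U_n$ and $U^{\pm1}_n=0$. Thus
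\begin{equation}\label{group}
\cL(-\tau)U=\sum_{n,\alpha}e^{-i\alpha\omega(n)\tau}\,U^\alpha_n\,e^{in\cdot x}.
\end{equation}
In particular $\cL(\tau)$ is unitary on each $H^s$ and commutes with derivatives.

The non-oscillating part of $U$ is $\bar U=(\bar u,\bar\theta)=\sum_nU^0_ne^{in\cdot x}$. The third component of every $U^0_n$ vanishes, so $\bar u^3=0$ and $\dive_h\bar u^h=0$. Also $\curl_h\bar U=\zeta$, by \eqref{curlL} and \eqref{group}.

\begin{lemma}\label{lem:wiener}
For $U\in H^2$ one has $\displaystyle\sum_{n}|U^0_n|\leqslant C\big(\|U\|_1+\|\zeta\|_1\big)$.
\end{lemma}

\begin{proof}
If $n_h\neq0$, the formula for $e^0(n)$ gives $|U^0_n|=|\hat\zeta_n|/|n_h|$. By the Cauchy--Schwarz inequality,
\[
\sum_n|U^0_n|\leqslant\|U\|_1\Big(\sum_{n_h=0}\frac1{n_3^2}\Big)^{1/2}
+\|\zeta\|_1\Big(\sum_{n_h\neq0}\frac1{|n_h|^2|n|^2}\Big)^{1/2}.
\]
The first series converges. In the second, comparison with an integral gives $\sum_{n_3}|n|^{-2}\leqslant|n_h|^{-2}+\pi a_3|n_h|^{-1}$. What remains is the sum of $|n_h|^{-4}+\pi a_3|n_h|^{-3}$ over the nonzero points of a two-dimensional lattice, which is finite.
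\end{proof}

\section{The filtered system.}\label{sec:filtered}

\subsection{Definition of the limit operators.}

Define a symmetric bilinear map $\cQ_\tau$ and a linear map $\DD_\tau$ by
\[
\cQ_\tau(U,U)=\cL(\tau)\PP(v\cdot\nabla V),\qquad\DD_\tau U=\cL(\tau)\DD V,\qquad\text{where }V=\cL(-\tau)U .
\]
For $\eps>0$ put $\cQ^\eps=\cQ_{t/\eps}$ and $\DD^\eps=\DD_{t/\eps}$. The substitution $U^\eps=\cL(t/\eps)V^\eps$ is an isometry of $\cE^s_T$, and it transforms \eqref{projected} into
\begin{equation}\label{Se}\tag{$\mathcal S_\eps$}
\partial_tU^\eps+\cQ^\eps(U^\eps,U^\eps)-\DD^\eps U^\eps=0,\qquad U^\eps(0)=V_0 .
\end{equation}

If $U$ is a trigonometric polynomial, then by \eqref{group} the functions $V$, $\cQ_\tau(U,U)$ and $\DD_\tau U$ are finite sums of exponentials $e^{i\lambda\tau}$, $\lambda\in\R$. On such sums the mean
\[
\cM F=\lim_{T\to\infty}\frac1T\int_0^TF(\tau)\,\dd\tau
\]
keeps the resonant terms, those with $\lambda=0$. In particular $\cM V=\bar U$ and $\cM\partial_\tau F=0$. We define
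\[
\cQ^0(U,U)=\cM\,\cQ_\tau(U,U),\qquad\DD^0U=\cM\,\DD_\tau U .
\]

The following properties hold uniformly in $t$ and in $\eps\geqslant0$. First, $\DD^\eps$ is a Fourier multiplier whose symbol, on divergence-free vectors, is Hermitian with eigenvalues in $[-C|n|^2,-c|n|^2]$. Second, $(\cQ^\eps(U,U)|U)=0$. Third, for $s\geqslant1/2$,
\begin{equation}\label{tame}
\|\cQ^\eps(U,W)\|_{s-1}\leqslant C\big(\|U\|_1\|W\|_{s+1/2}+\|U\|_{s+1/2}\|W\|_1\big)
\leqslant C\|U\|_{s+1/2}\|W\|_{s+1/2}.
\end{equation}
For $\eps>0$ they follow from the unitarity of $\cL$, from $\dive v=0$ and from \eqref{product}. They are preserved by the mean, so they hold for $\eps=0$ on trigonometric polynomials. We extend $\cQ^0$ and $\DD^0$ by density.

\subsection{Local solutions.}

\begin{lemma}\label{lem:linear}
Let $\eps\geqslant0$, $W_0\in H^s$ and $F\in L^2(0,T;H^{s-1})$. The problem $(\partial_t-\DD^\eps)W=F$, $W(0)=W_0$, has a unique solution. It belongs to $\cE^s_T$ and satisfies
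\[
\|W\|_{\cE^s_T}^2\leqslant C\|W_0\|_s^2+C\int_0^T\|F\|_{s-1}^2\,\dd t .
\]
The same holds on $\R_+$, and with $\Delta$ in place of $\DD^\eps$.
\end{lemma}

\begin{proof}
Each $\hat W_n$ solves a linear ordinary differential equation, and
\[
\frac{\dd}{\dd t}|\hat W_n|^2+c|n|^2|\hat W_n|^2\leqslant c^{-1}|n|^{-2}|\hat F_n|^2 .
\]
Integrate in time, multiply by $|n|^{2s}$ and sum. This also bounds $\sum_n|n|^{2s}\sup_t|\hat W_n|^2$, which gives continuity in $H^s$. The Laplacian is the case $\nu=\nu'=1$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\eps\geqslant0$, $s\geqslant1/2$ and $V_0\in H^s$. Then \eqref{Se} has a unique maximal solution $U$, which lies in $\cE^s_T$ for every $T$ below its lifespan $T^\star>0$. Moreover,
\begin{equation}\label{criterion}
\int_0^{T^\star}\|U\|_1^4\,\dd t<\infty\quad\Longrightarrow\quad T^\star=\infty\ \text{ and }\ U\in\cE^s .
\end{equation}
The lifespan is the same in $H^s$ as in $H^{1/2}$. The initial time $0$ may be replaced by any other.
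\end{lemma}

\begin{proof}
Let $Y_T=L^4(0,T;H^{s+1/2})$. For $W\in Y_T$ let $\Psi(W)$ solve $(\partial_t-\DD^\eps)\Psi=-\cQ^\eps(W,W)$ with datum $V_0$. By Lemma \ref{lem:linear}, \eqref{tame} and \eqref{interp}, we have $\Psi(W)\in\cE^s_T$ and
\[
\|\Psi(W)-\Psi(W')\|_{Y_T}\leqslant C\|W+W'\|_{Y_T}\|W-W'\|_{Y_T}.
\]
Since $\|\Psi(0)\|_{Y_T}\to0$ as $T\to0$, the map $\Psi$ is a contraction of the ball of radius $1/(4C)$ for small $T$. This proves existence.

The difference $X$ of two solutions $U,U'$ satisfies $(\partial_t-\DD^\eps)X=-\cQ^\eps(X,U+U')$. By Lemma \ref{lem:linear} and \eqref{tame}, we may apply Lemma \ref{lem:gronwall} with $\delta=C\|X(0)\|_s$ and $g=C\|U+U'\|_{s+1/2}$. This gives uniqueness and continuous dependence on the data.

By the first inequality in \eqref{tame}, Lemma \ref{lem:gronwall} also applies to $X=U$, with $\delta=C\|V_0\|_s$ and $g=C\|U\|_1$. Under the hypothesis of \eqref{criterion} it bounds $\|U\|_{\cE^s_T}$ uniformly for $T<T^\star$, so $\cQ^\eps(U,U)\in L^2(0,T^\star;H^{s-1})$. If $T^\star$ were finite, Lemma \ref{lem:linear} would give $U\in\cE^s_{T^\star}$, and we could continue $U$ from $U(T^\star)$. This proves \eqref{criterion}. The statement on lifespans follows, because $\cE^{1/2}_T\subset L^4(0,T;H^1)$.
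\end{proof}

\section{The limit.}\label{sec:limit}

The next proposition contains all the cancellations specific to \eqref{S0} that we need.

\begin{prop}\label{prop:vorticity}
For $U\in H^2$ and $\zeta=\curl_hU$,
\begin{equation}\label{vorticity}
\curl_h\cQ^0(U,U)=\bar u^h\cdot\nabla_h\zeta,\qquad\curl_h\DD^0U=\nu\Delta\zeta .
\end{equation}
Moreover, $\cQ^0(U,U)$ has zero horizontal average.
\end{prop}

\begin{proof}
By density we may take for $U$ a trigonometric polynomial. The second formula in \eqref{vorticity} is immediate from \eqref{curlL}.

Let $(v,\theta)=\cL(-\tau)U$ and $\xi=\partial_3v^h-\nabla_hv^3$. Since $\curl_hv=\zeta$,
\[
v\cdot\nabla v^h=\zeta\,(v^h)^\perp+\tfrac12\nabla_h|v|^2+v^3\xi .
\]
By \eqref{waves} we have $\partial_\tau\xi=-\nabla_h\theta$ and $\partial_\tau\theta=-v^3$. Therefore
\begin{equation}\label{identity}
v\cdot\nabla v^h=\zeta\,(v^h)^\perp+\tfrac12\nabla_h\big(|v|^2-\theta^2\big)-\partial_\tau(\theta\xi).
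\end{equation}
As $\zeta$ does not depend on $\tau$, taking the mean gives, for some periodic function $P$,
\begin{equation}\label{meanidentity}
\cM(v\cdot\nabla v^h)=\zeta\,(\bar u^h)^\perp+\nabla_hP .
\end{equation}
Neither $\PP$ nor $\cL(\tau)$ changes the horizontal curl. Hence
\[
\curl_h\cQ^0(U,U)=\curl_h\cM(v\cdot\nabla v^h)=\dive_h(\zeta\bar u^h)=\bar u^h\cdot\nabla_h\zeta .
\]

On the modes with $n_h=0$, the operator $\cL(\tau)\PP$ only deletes the third component. It thus remains to see that $\cM(v\cdot\nabla v^h)$ and $\cM(v\cdot\nabla\theta)$ are sums of horizontal derivatives. This follows from \eqref{meanidentity} and the identities
\[
\zeta\,(\bar u^h)^\perp=\dive_h(\bar u^h\otimes\bar u^h)-\tfrac12\nabla_h|\bar u^h|^2,\qquad
v\cdot\nabla\theta=\dive_h(\theta v^h)-\tfrac12\partial_\tau\partial_3(\theta^2).\qedhere
\]
\end{proof}

\begin{rem}
The last assertion serves only to identify our limit with that of \cite{Scrobogna}. It shows that \eqref{S0} preserves the condition of zero horizontal average. On such fields, $\cQ^0$ and $\DD^0$ are the resonant sums that define the limit system in \cite[Lemma 3.4]{Scrobogna}, and \eqref{vorticity} gives the layered Navier--Stokes system of that paper in vorticity form.

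Two conventions deserve a word. We take the sign of $\cA$ from \eqref{PBS}; the matrix displayed in \cite{Scrobogna} corresponds to replacing $\theta$ by $-\theta$. Also, with unit eigenvectors the resonant sum $\DD^0$ acts on the waves as $\frac12(\nu+\nu')\Delta$, as in \cite{IY}; the factor $\frac12$ is omitted in the explicit wave equation of \cite{Scrobogna}.
\end{rem}

\section{Global existence for the limit system.}\label{sec:global}

\begin{prop}\label{prop:global}
For $s\geqslant1/2$ and $V_0\in H^s$, the maximal solution of \eqref{S0} is global and belongs to $\cE^s$.
\end{prop}

The proof rests on the following estimate.

\begin{lemma}\label{lem:key}
For $U\in H^2$ and $\zeta=\curl_hU$,
\[
\big|(\cQ^0(U,U)|\Delta U)\big|\leqslant C\big(\|U\|_1+\|\zeta\|_1\big)\|U\|_1\|U\|_2 .
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:key}.}

We may again take for $U$ a trigonometric polynomial. Let $V=\cL(-\tau)U$. Integrating by parts and using $\dive v=0$, we get
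\[
-(\cQ_\tau(U,U)|\Delta U)=\sum_{j=1}^3(\partial_jv\cdot\nabla V|\partial_jV)
=-i\sum_{k+m+n=0}(k\cdot n)(\hat v_k\cdot m)(\hat V_m\cdot\hat V_n).
\]
Inserting \eqref{group} and taking the mean gives
\begin{equation}\label{triads}
\big|(\cQ^0(U,U)|\Delta U)\big|\leqslant
\sum_{\substack{k+m+n=0\\ \alpha\omega(k)+\beta\omega(m)+\gamma\omega(n)=0}}|k||m||n|\,|U^\alpha_k||U^\beta_m||U^\gamma_n| ,
\end{equation}
where $\alpha,\beta,\gamma\in\{0,\pm1\}$. This sum is symmetric in the pairs $(k,\alpha)$, $(m,\beta)$, $(n,\gamma)$. Put $f_n=|n||\hat U_n|$, so that $\sum f_n^2=\|U\|_1^2$ and $\sum|n|^2f_n^2=\|U\|_2^2$.

\medskip
\noindent\textbf{Step 1: the terms with $\alpha\beta\gamma=0$.}
By symmetry we may assume $\alpha=0$. We drop the resonance condition and use $|k|\leqslant|m|+|n|$. These terms then contribute at most
\[
C\sum_k|U^0_k|\sum_{m+n=-k}(|m|+|n|)f_mf_n\leqslant C\|U\|_1\|U\|_2\sum_k|U^0_k| ,
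\]
and Lemma \ref{lem:wiener} gives the required bound.

\medskip
\noindent\textbf{Step 2: the terms with $\alpha\beta\gamma\neq0$.}
By symmetry we may assume $|k|\leqslant|n|$. We may also assume $\omega(n)\neq0$, since otherwise $U^{\pm1}_n=0$. Squaring the resonance condition twice gives
\[
\Big(\omega(n)^2|k|^2|m|^2-|k_h|^2|m|^2-|m_h|^2|k|^2\Big)^2-4|k_h|^2|m_h|^2|k|^2|m|^2=0,\qquad m=-k-n .
\]
For fixed $n$ and $k_h$, the left-hand side is a polynomial in $k_3$ with leading term $\omega(n)^4k_3^8$, so it has at most eight roots. There are at most $C|n|^2$ choices of $k_h$ with $|k_h|\leqslant|n|$. Hence the set $K_n$ of the frequencies $k$ that occur with a given $n$ has at most $C|n|^2$ elements. Two applications of the Cauchy--Schwarz inequality bound the contribution of these terms by
\[
C\sum_nf_n\sum_{k\in K_n}f_kf_{-k-n}
\leqslant C\sum_n|n|f_n\Big(\sum_kf_k^2f_{-k-n}^2\Big)^{1/2}
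\leqslant C\|U\|_2\|U\|_1^2 .
\]
Together with Step 1, this proves the lemma.\qed

\subsection{Proof of Proposition \ref{prop:global}.}

Choose $t_0\in(0,T^\star)$ with $U(t_0)\in H^1$; almost every $t_0$ will do. Since the lifespan does not depend on $s$, we have $U\in\mathcal C([t_0,T];H^1)\cap L^2(t_0,T;H^2)$ for all $T\in(t_0,T^\star)$. By \eqref{tame}, also $\partial_tU\in L^2(t_0,T;L^2)$. This justifies the energy estimates below.

By Proposition \ref{prop:vorticity},
\[
\partial_t\zeta+\bar u^h\cdot\nabla_h\zeta-\nu\Delta\zeta=0,\qquad\dive_h\bar u^h=0 .
\]
Testing this equation with $\zeta$, and \eqref{S0} with $U$, we find
\[
\frac12\frac{\dd}{\dd t}\big(\|U\|_0^2+\|\zeta\|_0^2\big)+c\,G\leqslant0,\qquad G:=\|U\|_1^2+\|\zeta\|_1^2 .
\]
Hence $G\in L^1(t_0,T^\star)$. Next we test \eqref{S0} with $-\Delta U$. Lemma \ref{lem:key} and Young's inequality give
\[
\frac{\dd}{\dd t}\|U\|_1^2+c\|U\|_2^2\leqslant C\,G\,\|U\|_1^2 .
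\]
By Gronwall's lemma, $\|U\|_1$ is bounded on $[t_0,T^\star)$. Since $\|U\|_1^2\leqslant G$, the function $\|U\|_1^4$ is integrable there. It is integrable on $(0,t_0)$ by \eqref{interp}. The criterion \eqref{criterion} now gives the result.\qed

\section{Convergence as $\eps\to0$ and proof of Theorem \ref{main}.}\label{sec:convergence}

\subsection{The corrector.}

Let $Y=L^2(\R_+;H^{s+1})\cap L^4(\R_+;H^{s+1/2})$, a space which contains $\cE^s$. For $U\in Y$ and $\eps>0$ define $Z^\eps(U)\in\cE^s$ by
\[
(\partial_t-\Delta)Z^\eps=\cR^\eps(U):=(\DD^\eps-\DD^0)U-(\cQ^\eps-\cQ^0)(U,U),\qquad Z^\eps|_{t=0}=0 .
\]
In general $\cR^\eps(U)$ tends to zero only weakly, but the heat equation makes the convergence strong.

\begin{lemma}\label{lem:corrector}
For every $U\in Y$ one has $\|Z^\eps(U)\|_{\cE^s}\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear} and \eqref{tame}, uniformly in $\eps$,
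\[
\|Z^\eps(U)-Z^\eps(U')\|_{\cE^s}\leqslant C\big(1+\|U+U'\|_Y\big)\|U-U'\|_Y .
\]
It therefore suffices to treat a dense set of $U$. We take those with finitely many Fourier modes and coefficients in $\mathcal C_c^\infty(0,\infty)$.

For such $U$, the field $\cR^\eps(U)$ is a finite sum of terms $e^{i\lambda t/\eps}h(t)e^{in\cdot x}$, where $n\in\Lambda$, $\lambda\in\R$ and $h\in\mathcal C_c^\infty(0,\infty)$ do not depend on $\eps$. Here $\lambda\neq0$, because the resonant terms have been subtracted. Each term contributes
\[
e^{in\cdot x}e^{-|n|^2t}\int_0^te^{i\lambda t'/\eps}e^{|n|^2t'}h(t')\,\dd t'
\]
to $Z^\eps$. One integration by parts shows that the integral is $O(\eps)$, uniformly in $t\geqslant0$. Hence $\|Z^\eps(U)\|_{\cE^s}=O(\eps)$.
\end{proof}

\subsection{End of the proof.}

Let $U\in\cE^s$ be the solution of \eqref{S0} given by Proposition \ref{prop:global}, and write $Z^\eps=Z^\eps(U)$. Let $U^\eps$ be the maximal solution of \eqref{Se}, with lifespan $T^\star_\eps$. The difference $X=U^\eps-U$ vanishes at $t=0$ and satisfies
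\[
(\partial_t-\DD^\eps)X=\cR^\eps(U)-\cQ^\eps(X,X+2U).
\]
Subtracting the corrector removes $\cR^\eps(U)$:
\[
(\partial_t-\DD^\eps)(X-Z^\eps)=(\DD^\eps-\Delta)Z^\eps-\cQ^\eps(X,X+2U).
\]
By Lemma \ref{lem:linear} and \eqref{tame}, for $t<T^\star_\eps$,
\[
\|X\|_{\cE^s_t}^2\leqslant C\|Z^\eps\|_{\cE^s}^2+C\int_0^t\|X+2U\|_{s+1/2}^2\|X\|_{s+1/2}^2\,\dd t' .
\]
Lemma \ref{lem:gronwall} and \eqref{interp} then give, for $T<T^\star_\eps$,
\begin{equation}\label{bootstrap}
\|X\|_{\cE^s_T}\leqslant C\|Z^\eps\|_{\cE^s}\exp\Big(C\big(\|X\|_{\cE^s_T}+2\|U\|_{\cE^s}\big)^4\Big).
\end{equation}

With this constant $C$, set $K=C\exp\big(C(1+2\|U\|_{\cE^s})^4\big)$. By Lemma \ref{lem:corrector}, $K\|Z^\eps\|_{\cE^s}<1$ for all small $\eps$. For such $\eps$, the continuous function $T\mapsto\|X\|_{\cE^s_T}$ starts from $0$ and, by \eqref{bootstrap}, never takes the value $1$. It therefore stays below $1$, and \eqref{bootstrap} yields
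\[
\|X\|_{\cE^s_T}\leqslant K\|Z^\eps\|_{\cE^s}\qquad\text{for all }T<T^\star_\eps .
\]
In particular $U^\eps=U+X\in L^4(0,T^\star_\eps;H^1)$. By \eqref{criterion}, $T^\star_\eps=\infty$ and $U^\eps\in\cE^s$.

Thus $V^\eps=\cL(-t/\eps)U^\eps\in\cE^s$ is a global solution of \eqref{PBS}. Both $U$ and $V^\eps$ are unique by Lemma \ref{lem:local}, and
\[
\Big\|V^\eps-\cL\Big(-\frac t\eps\Big)U\Big\|_{\cE^s}=\|U^\eps-U\|_{\cE^s}\leqslant K\|Z^\eps\|_{\cE^s}\xrightarrow{\ \eps\to0\ }0 .
\]
This proves Theorem \ref{main}.\qed

\end{document}
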